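\documentclass[a4paper,12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\eqd}{\overset{d}{=}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The fixed-time law of the ``true'' self-repelling motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X(t)$ be the true self-repelling motion, $L(t,\cdot)$ its local time profile and $H(t)=L(t,X(t))$ its height. For the flat initial profile, Dumaz and T\'oth computed the densities of $X(t)$ and of $H(t)$ separately. We compute the joint density, as a convergent series of Airy functions, and all finite-dimensional densities of the pair $(X(t),L(t,\cdot))$ at a fixed time. We then treat Brownian initial profiles of any variance, which include the stationary motion, and find the density of the height. This gives the exact asymptotics of both of its tails. In the stationary case they decay like $\exp(-c_\pm h^{3/2})$, with explicit constants $c_+\approx1.66$ and $c_-\approx0.449$.
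\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

The true self-repelling motion (TSRM) of T\'oth and Werner \cite{TW} is a continuous process on the line which flows down the slope of its own local time profile. Formally,
\[
\partial_tX(t)=-\partial_xL(t,X(t)),\qquad \partial_tL(t,x)=\delta(x-X(t)),\qquad X(0)=0 .
\]
The Markovian state is the pair $(X(t),L(t,\cdot))$, and $H(t):=L(t,X(t))$ is called the height. We consider the initial profiles
\[
L(0,x)=\sigma W(x),\qquad \sigma\ge0,
\]
where $W$ is a standard two-sided Brownian motion. We write $X_\sigma,L_\sigma,H_\sigma$ for the corresponding processes, and drop the subscript in the \emph{flat} case $\sigma=0$. The value $\sigma=1$ gives the \emph{stationary} motion, for which $(X_1,H_1)$ has stationary increments. For every $\sigma$, multiplying time by $a$ multiplies positions by $a^{2/3}$ and heights by $a^{1/3}$, in law. So it is enough to study time $t=1$.

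Dumaz and T\'oth \cite{DT} found the two marginal densities of $(X(1),H(1))$. They also noted that $X_1(1)$ is in law a multiple of $X(1)$, and that no such relation holds for the stationary height. This leaves open the joint density, the law of the rest of the state, and the distribution of the height for $\sigma>0$. We answer these three questions.

In the flat case we extend the method of \cite{DT} by expanding in eigenfunctions and inverting in time along a complex contour. For $\sigma>0$ a new quantity appears: the local time which the flat profile $y\mapsto L(t,y)$ itself spends at level zero. It leads to an Airy operator whose boundary condition depends on the spectral parameter. The eigenvalues of this problem are real, and they govern the law of the height.

\subsection{Review of background and notations}

We use the following facts from the construction of the process. They are due to \cite{TW} for $\sigma=0$, are outlined in \cite[Section 10]{TW} for $\sigma=1$, and are proved by Mar\^ech\'e \cite[Section 2]{M} for a class of initial profiles containing every $\sigma W$.

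\begin{itemize}
\item[(A)] $X_\sigma$ and $H_\sigma$ are continuous, $t\mapsto L_\sigma(t,x)$ is continuous and nondecreasing, and $L_\sigma(t,\cdot)-\sigma W$ is the density of the occupation measure of $X_\sigma$ up to time $t$.

\item[(B)] (Ray--Knight theorem.) For $h>\sigma W(x)$ let $T_{x,h}:=\inf\{t:L_\sigma(t,x)\ge h\}$ and $\Lambda_{x,h}:=L_\sigma(T_{x,h},\cdot)$. Given $W$, the curve $\Lambda_{x,h}$ is a two-sided standard Brownian motion issued from $(x,h)$. It is reflected on $\sigma W$, in the sense of Skorokhod, between $x$ and $0$, and it is absorbed by $\sigma W$ elsewhere. Moreover $T_{x,h}=\int(\Lambda_{x,h}-\sigma W)$.
\end{itemize}

The earlier results closest to ours are these.

\begin{itemize}
\item T\'oth \cite{T} described the joint law of $(X(1),H(1))$ implicitly, through the law of the Brownian area $T_{x,h}$.

\item Theorem 1 of \cite{DT} expresses the density of $H(1)$ by a Tricomi function, and that of $X(1)$ as a mixture of Mittag-Leffler densities of index $2/3$. Their Corollary 1 gives the logarithmic asymptotics of the two tails.

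\item Dumaz \cite[Proposition 5.1]{D} proved that $-\log\PP(\pm H_1(1)>h)$ and $-\log\PP(\sup_{t\le1}\pm H_1(t)>h)$ lie between two positive multiples of $h^{3/2}$ for large $h$. The constants were not determined. In \cite{D2} she found the conditional law of the position given the occupation measure.

\item Kosygina and Peterson \cite{KP} proved that the ``true'' self-avoiding walk converges to the TSRM; see also \cite{KMMP}. They represent the laws of $(X,H)$ at several independent exponential times by joint Laplace transforms of the areas $T_{x_i,h_i}$. Explicit propagators for two other classes of self-interacting walks are given in \cite{BBV}.
\end{itemize}

As in \cite{DT}, $u$ is the solution of $u''(z)=2zu(z)$ with $u(0)=1$ and $u(+\infty)=0$. Its zeros are $-\delta_k$ and the zeros of $u'$ are $-\delta_k'$, $k\ge1$. The functions $f_{1/3}$ and $f_{2/3}$ are the Mittag-Leffler densities, recalled in Section \ref{ss:ML}. Put
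\[
n_k(z):=\frac{u(z-\delta_k')}{u(-\delta_k')},\qquad d_k(z):=\frac{u(z-\delta_k)}{u'(-\delta_k)},
\]
and, for $\re y>0$,
\begin{equation}\label{kernels}
\begin{gathered}
K^N(y;g,g'):=\sum_k\frac{e^{-\delta_k'y}}{\delta_k'}\,n_k(g)n_k(g'),\qquad
K^D(y;g,g'):=2\sum_ke^{-\delta_ky}d_k(g)d_k(g'),\\
Q(y;g):=\sum_ke^{-\delta_ky}d_k(g).
\end{gathered}
\end{equation}
Let $S:=\{p\in\C:|p|\ge1,\ |\arg p|\le\pi/5\}$, and let $\gamma$ be its boundary, oriented upwards. Finally, $m(t)$ and $M(t)$ are the minimum and maximum of $X$ on $[0,t]$, and $\theta$ is an independent exponential time of mean one.

\subsection{Main results}

Define the numbers $c_{k,j}$ and the functions $A_j$ by
\begin{gather*}
u(z)n_k(z)=\sum_{j\ge0}c_{k,j}z^j,\\
A_j(z):=3^{2/3}(-\partial_b)^{j+2}\Big[e^{-2z^3/27-bz/3}\Ai\big(3^{-1/3}(b+z^2/3)\big)\Big]_{b=0}.
\end{gather*}
By the recursion \eqref{rec} below, the $c_{k,j}$ are polynomials in $\delta_k'$ and $u'(0)$. The first ones are $1,\ u'(0),\ -\delta_k',\ \frac23-\delta_k'u'(0)$.

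\begin{theorem}[Flat initial profile]\label{thm:flat}
(i) The joint density of $(X(1),H(1))$ is, for $x\ne0$ and $h>0$,
\begin{align}
\nu(x,h)&=\frac{|u'(0)|}{2}\sum_{k\ge1}\frac1{(\delta_k')^2}\,\frac3{2\pi i}\int_\gamma p^2e^{p^3-\delta_k'|x|p^2}u(ph)\,n_k(ph)\,dp\label{nu1}\\
&=\frac{|u'(0)|}{2}\sum_{k\ge1}\sum_{j\ge0}\frac{c_{k,j}}{(\delta_k')^2}\,h^jA_j(\delta_k'|x|).\label{nu2}
\end{align}

(ii) Fix $y_1<\dots<y_n$, one of which is $0$. On the event $\{m(1)<y_1,\ y_n<M(1)\}$, the vector $(m(1),M(1),X(1),H(1),L(1,y_1),\dots,L(1,y_n))$ has a density. To evaluate it at $(a,b,x,h,h_1,\dots,h_n)$, with $a<x<b$ and $x\notin\{y_i\}$, list the points $(x,h)$ and $(y_i,h_i)$ by increasing abscissa as $(z_0,g_0),\dots,(z_n,g_n)$. Let $K_i=K^N$ if $[z_{i-1},z_i]$ lies between $0$ and $x$, and $K_i=K^D$ otherwise. The density is $\frac3{2\pi i}\int_\gamma p^{n+6}e^{p^3}\Pi(p)\,dp$, where
\[
\Pi(p):=Q\big(p^2(z_0-a);pg_0\big)\,Q\big(p^2(b-z_n);pg_n\big)\prod_{i=1}^nK_i\big(p^2(z_i-z_{i-1});pg_{i-1},pg_i\big).
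\]

(iii) For $a,x,b>0$, the density of $(m(1),X(1),M(1))$ at $(-a,x,x+b)$ is
\begin{equation}\label{triple}
\sum_{j,k,l\ge1}\frac{f_{2/3}''(\delta_ja+\delta_k'x+\delta_lb)}{4\,\delta_k'\,(\delta_j-\delta_k')(\delta_l-\delta_k')}.
\end{equation}
All these series and integrals converge absolutely.
\end{theorem}

Since $L(1,\cdot)$ vanishes outside $(m(1),M(1))$, part (ii) gives all finite-dimensional distributions of the state at time one.

Now let $\sigma>0$ and put
\[
\alpha:=\frac{\sigma^2}{1+\sigma^2},\qquad\beta:=\frac1{1+\sigma^2}.
\]
For the flat motion, let $J(t,y)$ be the set of points lying both between $0$ and $y$ and between $0$ and $X(t)$. Set
\[
\ell(t,y):=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\,\mathrm{Leb}\{z\in J(t,y):L(t,z)\le\varepsilon\}.
\]
With an independent two-sided Brownian motion $\widetilde W$, define
\[
\Gamma_t(y):=\alpha\big(L(t,0)-L(t,y)-\ell(t,y)\big)+\sqrt{\alpha\beta}\,\widetilde W(y),\qquad m(t)\le y\le M(t).
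\]
Outside this interval, continue $\Gamma_t$ by independent Brownian increments of variance $\alpha$ per unit length. Let
\begin{equation}\label{Y}
Y(t):=H(t)+\Gamma_t(X(t))=\beta H(t)+\alpha\big(L(t,0)-\ell(t,X(t))\big)+\sqrt{\alpha\beta}\,\widetilde W(X(t)).
\end{equation}

For $\lambda,\kappa\in\C$ put $\mu:=\lambda-\alpha\beta\kappa^2/2$. Let $v$ solve $v''(z)=2(z+\mu)v(z)$ with $v(0)=1$ and $v'(0)=\alpha\kappa$. Define
\begin{align}
\Delta(\lambda,\kappa)&:=\alpha\kappa\,u(\mu)-u'(\mu),\notag\\
\Psi(\lambda,\kappa)&:=\frac4{\Delta(\lambda,\kappa)}\int_0^\infty\!\!\int_0^\infty e^{\kappa(\beta g+\alpha g')}u(g)u(g')\,v(g\wedge g')\,u(\mu+g\vee g')\,dg\,dg'.\label{Psi}
\end{align}
Lemma \ref{lem:Phi} below shows that the zeros of $\Delta(0,\cdot)$ form a sequence $\dots<\kappa_{-2}<\kappa_{-1}<0<\kappa_1<\kappa_2<\cdots$. Put $\mu_j:=-\alpha\beta\kappa_j^2/2$, $w_j(g):=u(g+\mu_j)/u(\mu_j)$ and
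\[
r_j:=\frac4{\alpha\,|1-\alpha\beta\kappa_j^3|}\int_0^\infty e^{\alpha\kappa_jg}u(g)w_j(g)\,dg\int_0^\infty e^{\beta\kappa_jg}u(g)w_j(g)\,dg .
\]
Let $\gamma_\pm$ be the boundary of the sector $|\arg(\pm\kappa)|\le\pi/4$, oriented upwards.

\begin{theorem}[Brownian initial profile]\label{thm:br}
Let $\sigma>0$.

(i) For each fixed $t>0$, with $t':=\sqrt\beta\,t$,
\[
\big(X_\sigma(t),\ \sqrt\beta\,L_\sigma(0,\cdot),\ \sqrt\beta\,L_\sigma(t,\cdot)\big)\eqd\big(X(t'),\ \Gamma_{t'},\ \Gamma_{t'}+L(t',\cdot)\big).
\]
In particular $(X_\sigma(1),H_\sigma(1))\eqd(\beta^{1/3}X(1),\beta^{-1/3}Y(1))$.

(ii) For $\lambda\ge0$ and $\kappa\in i\R$, we have $\EE\,e^{-\lambda|X(\theta)|+\kappa Y(\theta)}=\Psi(\lambda,\kappa)$.

(iii) The density of $H_\sigma(1)$ is $\beta^{1/3}q(\beta^{1/3}h)$, where
\begin{equation}\label{q}
q(y)=\frac1{2\pi i}\int_{\gamma_\pm}\Psi(0,\kappa)\,f_{1/3}(\kappa y)\,d\kappa,\qquad\pm y>0 .
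\end{equation}
On the negative half-line, $q$ is the absolutely convergent series
\begin{equation}\label{qneg}
q(y)=\sum_{j\ge1}r_{-j}\,f_{1/3}(\kappa_{-j}y),\qquad y<0 .
\end{equation}
For either sign, every $n\ge1$ and every $c$ with $|\kappa_{\pm n}|<c<|\kappa_{\pm(n+1)}|$,
\begin{equation}\label{qasy}
q(y)=\sum_{j=1}^nr_{\pm j}\,f_{1/3}(\kappa_{\pm j}y)+O\Big(e^{-\frac2{3\sqrt3}(c|y|)^{3/2}}\Big),\qquad y\to\pm\infty .
\end{equation}
\end{theorem}

Part (i) of the next corollary is a joint version of the two tail estimates in \cite{DT}. Parts (ii) and (iii) determine the constants left open in \cite{D}.

\begin{corollary}\label{cor:tails}
(i) For $x,h>0$,
\[
\lim_{r\to\infty}r^{-3}\log\PP\big(X(1)>rx,\ H(1)>rh\big)=-\max_{p>0}\Big(\delta_1'xp^2+\tfrac{4\sqrt2}3(hp)^{3/2}-p^3\Big).
\]
(ii) For $\sigma>0$ we have $r_{\pm1}>0$. With $b_\pm:=\beta^{1/3}|\kappa_{\pm1}|$, as $h\to\infty$,
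\[
\PP(\pm H_\sigma(1)>h)=(1+o(1))\,\frac{3^{5/4}\,r_{\pm1}}{2\sqrt\pi\,|\kappa_{\pm1}|}\,(b_\pm h)^{-3/4}\exp\Big(-\frac2{3\sqrt3}(b_\pm h)^{3/2}\Big).
\]
(iii) Let $z_+\approx1.324$ and $z_-\approx-0.554$ be the smallest positive and the largest negative root of $\Ai'(-z^2)=z\Ai(-z^2)$. Put $c_\pm:=\frac2{3\sqrt3}(2|z_\pm|)^{3/2}$. For the stationary motion,
\[
\lim_{h\to\infty}\frac{\log\PP(\pm H_1(1)>h)}{h^{3/2}}=\lim_{h\to\infty}\frac{\log\PP(\sup_{t\le1}\pm H_1(t)>h)}{h^{3/2}}=-c_\pm .
\]
\end{corollary}

\begin{corollary}\label{cor:cov}
For the stationary motion and $s,t\ge0$,
\[
\EE\big(H_1(s)H_1(t)\big)=\frac7{2\cdot3^{2/3}\,\Gamma(1/3)}\big(s^{2/3}+t^{2/3}-|t-s|^{2/3}\big).
\]
\end{corollary}

\begin{remark}
For $\sigma>0$, the joint law of position and height is given by Theorem \ref{thm:br}(i) and (ii), and we invert the transform only in the height variable. For $y>0$ we claim the series in \eqref{qasy} only as an asymptotic expansion. We do not obtain explicit joint laws at several times. Already for two times one meets a Schr\"odinger operator with a linear potential in a planar wedge, which we cannot diagonalize.
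\end{remark}

Section \ref{s:proofs} contains the proofs. Section \ref{s:app} lists the classical facts they use.

\section{Proofs}\label{s:proofs}

Section \ref{ss:prel} reduces Laplace transforms in time to Brownian functionals and gives an inversion lemma. Theorem \ref{thm:flat} follows in Section \ref{ss:flat}. The three parts of Theorem \ref{thm:br} are proved in Sections \ref{ss:red}--\ref{ss:q}, and the corollaries in Section \ref{ss:cor}. The use of an exponential time, of the Feynman--Kac formula and of Mittag-Leffler kernels comes from \cite{DT}. The letters $c$ and $C$ denote positive constants which may change from line to line. Norms and the bilinear pairing $\langle f,g\rangle=\int fg$ refer to $L^2(\R_+)$.

\subsection{Preliminaries}\label{ss:prel}

Consider the image of Lebesgue measure under $t\mapsto(t,X_\sigma(t))$, and the image of Lebesgue measure on $\{h>\sigma W(x)\}$ under $(x,h)\mapsto(T_{x,h},x)$. By (A), both give $[0,t]\times I$ the mass $\int_I(L_\sigma(t,x)-\sigma W(x))dx$, so they coincide. Hence, as in \cite{TW}, for every functional $\Xi\ge0$,
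\begin{equation}\label{RK}
\int_0^\infty\! e^{-st}\,\EE\,\Xi\big(X_\sigma(t),\sigma W,L_\sigma(t,\cdot)\big)dt=\EE\int_\R\int_{\sigma W(x)}^\infty\! e^{-sT_{x,h}}\,\Xi(x,\sigma W,\Lambda_{x,h})\,dh\,dx .
\end{equation}
The range of a continuous path is the support of its occupation measure. So, in the flat case, $m(T_{x,h})$ and $M(T_{x,h})$ are the two absorption points of $\Lambda_{x,h}$.

By (B) and Section \ref{ss:FK}, when $\sigma=0$ and $x\neq0$,
\begin{align}
\hat\nu(x,h):=\EE\,e^{-T_{x,h}}&=u(h)\int_0^\infty K^N(|x|;h,g)u(g)\,dg\notag\\
&=\frac{|u'(0)|}2\sum_k\frac{e^{-\delta_k'|x|}}{(\delta_k')^2}\,u(h)\,n_k(h).\label{nuhat}
\end{align}
The last step uses \eqref{overlaps}. By \eqref{RK}, $\hat\nu$ is the density of $(X(\theta),H(\theta))$.

\begin{lemma}\label{lem:bound}
In the series \eqref{kernels} and \eqref{nuhat}, multiply $y$ and $|x|$ by $p^2$, and multiply $g,g',h$ by $p$. Expand $u$, $n_k$ and $d_k$ in Taylor series. Then the sum of the moduli of all terms is at most $Ce^{-c|p|^2}$ for $p\in S$. The constants are uniform when $y$ and $|x|$ stay in a compact subset of $(0,\infty)$ and $g,g',h$ stay bounded.
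\end{lemma}

\begin{proof}
Let $w=\sum a_jz^j$ be $u$, $n_k$ or $d_k$, and let $\delta$ be $0$, $\delta_k'$ or $\delta_k$ accordingly. Then $w''=2(z-\delta)w$, so $|a_0|,|a_1|\le1$ and
\begin{equation}\label{rec}
(j+1)(j+2)a_{j+2}=2a_{j-1}-2\delta a_j\qquad(a_{-1}=0).
\end{equation}
Thus $\sum|a_j|r^j$ is at most the solution of $\bar w''=2(r+\delta)\bar w$ with $\bar w(0)=\bar w'(0)=1$. Comparison with a constant coefficient equation on $[0,r]$ gives
\[
\sum_j|a_j|r^j\le(1+r)\exp\big(r\sqrt{2\delta}+\sqrt2\,r^{3/2}\big).
\]
On $S$ we have $\re p^2\ge c_0|p|^2$, with $c_0=\cos(2\pi/5)>0$. If the heights are at most $G$, then
\[
2G|p|\sqrt{2\delta}\le\tfrac12c_0y\delta|p|^2+4G^2/(c_0y).
\]
So the terms with index $k$ contribute at most $C\exp(-\frac12c_0y\delta|p|^2+C|p|^{3/2})$, with $\delta=\delta_k$ or $\delta_k'$. Both sequences grow like $k^{2/3}$ and $|p|\ge1$, so we can sum over $k$.
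\end{proof}

\begin{lemma}\label{lem:inv}
Let $Z$ be a continuous process in $\R^d$ and let $O\subset\R^d$ be open. Suppose that for $s\ge1$ the measure $\int_0^\infty e^{-st}\PP(Z(t)\in\cdot)dt$ has density $F(s^{1/3},z)$ on $O$. Suppose that $F$ is continuous on $S\times O$, analytic in $p$ inside $S$, and bounded by $Ce^{-c|p|^2}$ locally uniformly in $z$. Then $Z(1)$ has on $O$ the density $\frac3{2\pi i}\int_\gamma p^2e^{p^3}F(p,z)\,dp$.
\end{lemma}

\begin{proof}
For $\phi\in C_c(O)$, the function $t\mapsto\EE\phi(Z(t))$ is bounded and continuous. By analytic continuation, its Laplace transform equals $\int\phi(z)F(s^{1/3},z)dz$ on the line $\re s=2$, where it is integrable. Apply the inversion formula at $t=1$ and put $s=p^3$. Between the resulting contour and $\gamma$ we have $|e^{p^3}|\le e^2$, so Cauchy's theorem moves the contour to $\gamma$.
\end{proof}

\subsection{Computation of $\nu$ and of the law of the profile}\label{ss:flat}

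We prove Theorem \ref{thm:flat}. Throughout, $s=p^3$.

(i) By \eqref{RK} and Brownian scaling, Lemma \ref{lem:inv} applies to $Z=(X,H)$ on $O=\{x\ne0,\ h>0\}$, with $F=\hat\nu(p^2|x|,ph)$. The required bound is Lemma \ref{lem:bound}, which also allows termwise integration. This gives \eqref{nu1}, and \eqref{nu2} follows from \eqref{Aj}. By \eqref{RK}, $Z(t)\in O$ almost surely for almost every $t$. By scaling, this holds for $t=1$.

(ii) Cut $\Lambda_{x,h}$ at $z_0,\dots,z_n$ and apply the Markov property from $x$ outwards. With the weight $e^{-s\int\Lambda_{x,h}}$, the piece over $[z_{i-1},z_i]$ contributes $pK_i(p^2(z_i-z_{i-1});pg_{i-1},pg_i)$. The kernels are symmetric, so the direction of travel does not matter. The two outer pieces contribute $p^2Q(p^2(z_0-a);pg_0)$ and $p^2Q(p^2(b-z_n);pg_n)$. By \eqref{RK} and Lemma \ref{lem:bound}, Lemma \ref{lem:inv} applies with $F=p^{n+4}\Pi(p)$, on the open set where $a<z_0<\dots<z_n<b$ and all heights are positive.

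No mass lies outside this open set. By (i), $X(1)\notin\{y_i\}$ and $H(1)>0$ almost surely. By \eqref{RK} and scaling, $m(1)<X(1)<M(1)$ almost surely. Suppose that $m(1)<y_i<M(1)$ and $L(1,y_i)=0$. Then the same holds for all $t$ in a left neighbourhood of $1$. But by \eqref{RK}, the set of such $t$ is almost surely Lebesgue-null.

(iii) For real $p$, take $n=1$ and $y_1=0$ above, and integrate $F$ over the two heights. By \eqref{overlaps}, the result is
\[
p^3\sum_{j,k,l}\frac{\langle d_j,n_k\rangle\langle n_k,d_l\rangle}{\delta_k'}\,e^{-p^2(\delta_ja+\delta_k'x+\delta_lb)},\qquad\langle d_j,n_k\rangle=\frac1{2(\delta_j-\delta_k')}.
\]
By Cauchy--Schwarz the coefficients are at most $1/2$ in modulus, so this series satisfies the hypothesis of Lemma \ref{lem:inv}. Finally, $\frac3{2\pi i}\int_\gamma p^5e^{p^3-zp^2}dp=f_{2/3}''(z)$ by \eqref{ML}. \qed

\subsection{Reduction to the flat profile}\label{ss:red}

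We prove Theorem \ref{thm:br}(i). By symmetry take $x>0$. In \eqref{RK} substitute $h=\sigma W(x)+\beta^{-1/2}g$ with $g>0$. Let $B^*$ be the two-sided Brownian motion driving $\Lambda_{x,h}$, with $B^*(x)=0$. It is independent of $b:=\sigma(W-W(x))$. Put
\[
B:=\sqrt\beta\,(B^*-b),\qquad B^\perp:=\frac{\sqrt\beta\,b+\alpha B}{\sqrt{\alpha\beta}} .
\]
Per unit length, $B$ has variance $1$, $\sqrt\beta\,b$ has variance $\alpha$, and their covariance is $-\alpha$. Hence $B$ and $B^\perp$ are independent standard two-sided Brownian motions issued from $(x,0)$.

The rescaled gap $R:=\sqrt\beta(\Lambda_{x,h}-\sigma W)$ is the path $g+B$, reflected at zero on $[0,x]$ and absorbed at zero elsewhere. So $R$ has the law of the flat curve $\Lambda_{x,g}$, and it is independent of $B^\perp$. (For $\sigma=1$, this description of the gap appears in \cite{D,DT}.)

Let $\ell(y)$ be the amount of Skorokhod pushing received by $R$ over $[0,x]\cap[0,y]$, and let $\ell(y)=0$ for $y<0$. It is the usual local time of a reflected Brownian motion, so it is given by the limit that defines $\ell(t,y)$. Between the absorption points,
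\[
B(y)-B(0)=R(y)-R(0)+\ell(y).
\]
Since $\sqrt\beta\,\sigma W(y)=\sqrt\beta\,(b(y)-b(0))$, we get there
\[
\sqrt\beta\,\sigma W(y)=\alpha\big(R(0)-R(y)-\ell(y)\big)+\sqrt{\alpha\beta}\,\big(B^\perp(y)-B^\perp(0)\big).
\]
Beyond the absorption points, the strong Markov property shows that the increments of $\sqrt\beta\,b$ are Brownian with variance $\alpha$, and independent of the rest. So $\sqrt\beta\,\sigma W$ is obtained from $R$ exactly as $\Gamma_t$ is obtained from $L(t,\cdot)$.

Finally, $T_{x,h}=\beta^{-1/2}\int R$ and $dh=\beta^{-1/2}dg$. Comparing \eqref{RK} for $\sigma$ with \eqref{RK} for the flat profile, we see that the two laws in Theorem \ref{thm:br}(i) have the same Laplace transform in $t$. They therefore agree for almost every $t$. Both have the same scaling property, so they agree for every $t$. The last assertion follows by scaling. \qed

\subsection{Computation of $\Psi$}\label{ss:Psi}

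Fix $\lambda,\kappa$ with $\Delta=\Delta(\lambda,\kappa)\neq0$. Put $F_\alpha(z):=e^{\alpha\kappa z}u(z)$, $F_\beta(z):=e^{\beta\kappa z}u(z)$ and
\[
\psi(z):=\frac2\Delta\Big(u(z+\mu)\int_0^zv(\chi)F_\alpha(\chi)\,d\chi+v(z)\int_z^{+\infty}u(\chi+\mu)F_\alpha(\chi)\,d\chi\Big).
\]
The Wronskian $v'(z)u(z+\mu)-v(z)u'(z+\mu)$ equals $\Delta$. Hence the entire function $\psi$ solves
\begin{equation}\label{BVP}
-\tfrac12\psi''+(z+\mu)\psi=F_\alpha,\qquad\psi'(0)=\alpha\kappa\,\psi(0).
\end{equation}
By \eqref{growth}, the second integral may be taken along the ray through $z$ when $|\arg z|\le\pi/4$, and in this sector
\begin{equation}\label{decay}
|\psi(z)|+|\psi'(z)|\le Ce^{-\re\zeta(z)+C|z|},\qquad\zeta(z):=\tfrac{2\sqrt2}3z^{3/2}.
\end{equation}
Also by \eqref{growth}, the double integral in \eqref{Psi} is entire in $(\lambda,\kappa)$, and
\begin{equation}\label{pair}
\Psi(\lambda,\kappa)=2\langle F_\beta,\psi\rangle .
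\end{equation}

Now let $\lambda\ge0$ and $\kappa\in i\R$. Then $\mu\ge0$ and $\re\Delta=-u'(\mu)>0$. Apply \eqref{RK} to the flat motion, with $s=1$, and use \eqref{Y}. Averaging over $\widetilde W$ gives the factor $e^{\alpha\beta\kappa^2|x|/2}$. Each of the two absorbed pieces gives a factor $u$. Let $R$ be a reflected Brownian motion started at $g$, with local time $\ell$ at zero. We obtain
\[
\EE\,e^{-\lambda|X(\theta)|+\kappa Y(\theta)}=2\int_0^\infty F_\beta(g)\;\EE_g\int_0^\infty e^{-\mu x-\int_0^xR-\alpha\kappa\ell(x)}F_\alpha(R(x))\,dx\;dg .
\]
The integral converges absolutely because $\hat\nu$ is a probability density. By \eqref{BVP} and \eqref{Robin}, the inner expectation is $\psi(g)$. With \eqref{pair}, this proves Theorem \ref{thm:br}(ii). \qed

\subsection{Computation of the density of the height}\label{ss:q}

From now on $\lambda=0$. Write $\Delta(\kappa):=\Delta(0,\kappa)$ and $\Phi(\kappa):=\Psi(0,\kappa)$. The function $\Phi$ is meromorphic on $\C$, and $\Phi(\bar\kappa)=\overline{\Phi(\kappa)}$.

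\begin{lemma}\label{lem:Phi}
(a) The zeros of $\Delta$ are real, nonzero and simple. For each $j\ge1$ there is exactly one zero of each sign with $\delta_{j-1}<\alpha\beta\kappa^2/2<\delta_j$, where $\delta_0:=0$. There are no others.

(b) The residue of $\Phi$ at $\kappa_j$ is $-\mathrm{sgn}(j)\,r_j$, and $r_{\pm1}>0$.

(c) If $\re\kappa\le0$, then $|\Phi(\kappa)|\le C/(|\kappa|\,|\im\kappa|)$.

(d) If $\pi/4\le|\arg\kappa|\le3\pi/4$, then $|\Phi(\kappa)|\le C/|\kappa|^2$.
\end{lemma}

\begin{proof}
Let $\psi$ be a rapidly decaying solution of \eqref{BVP} on $\R_+$, with some right-hand side $F$ in place of $F_\alpha$. Multiplying by $\bar\psi$ and integrating gives
\begin{equation}\label{energy}
\mathcal E+\frac{\alpha\kappa}2|\psi(0)|^2-\frac{\alpha\beta\kappa^2}2\|\psi\|^2=\langle F,\bar\psi\rangle,\qquad\mathcal E:=\int_0^\infty\big(\tfrac12|\psi'|^2+g|\psi|^2\big)dg .
\end{equation}
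Divide the left side by $\kappa$. Its imaginary part becomes $-\im\kappa\,(\mathcal E/|\kappa|^2+\frac{\alpha\beta}2\|\psi\|^2)$. Hence
\begin{equation}\label{res}
\tfrac12\alpha\beta\,|\kappa|\,|\im\kappa|\,\|\psi\|\le\|F\| .
\end{equation}

(a) We have $\Delta(0)=-u'(0)>0$. If $\Delta(\kappa)=0$, then $u(\mu)\ne0$, since $u$ and $u'$ have no common zero. The function $w:=u(\cdot+\mu)/u(\mu)$ then solves \eqref{BVP} with $F=0$. So $\kappa$ is real, by \eqref{res}. At such a zero, $u'(\mu)=\alpha\kappa u(\mu)$ and $u''(\mu)=-\alpha\beta\kappa^2u(\mu)$. Using \eqref{norm} and $\alpha+\beta=1$, we find
\begin{equation}\label{atzero}
\|w\|^2=\tfrac12\alpha\kappa^2,\qquad\Delta'(\kappa)=\alpha(1-\alpha\beta\kappa^3)\,u(\mu).
\end{equation}
If $\kappa>0$, then \eqref{energy} gives $\beta\kappa\|w\|^2>1$, that is, $\alpha\beta\kappa^3>2$. So every zero is simple. Moreover, the derivative of
\[
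\Delta(\kappa)/u(\mu)=\alpha\kappa-u'(\mu)/u(\mu)
\]
is negative at every positive zero and positive at every negative zero. Each interval in (a) therefore contains at most one zero of each sign. As $|\kappa|$ increases through such an interval, $u'(\mu)/u(\mu)$ runs from $-\infty$ (from $u'(0)<0$ if $j=1$) to $+\infty$. So the interval contains a zero of each sign.

(b) At $\kappa_j$ we have $v=w_j$, so the double integral in \eqref{Psi} equals $u(\mu_j)\langle F_\alpha,w_j\rangle\langle F_\beta,w_j\rangle$. Divide by $\Delta'(\kappa_j)$, given by \eqref{atzero}. For $j=\pm1$ we have $\mu_j>-\delta_1$, hence $w_j>0$ and $r_j>0$.

(c) Here $\|F_\alpha\|,\|F_\beta\|\le\|u\|$. Combine \eqref{pair} and \eqref{res}.

(d) By (c) and conjugation, we may assume that $\arg\kappa=\pi/2-\phi$ with $0\le\phi\le\pi/4$. Now $\|F_\alpha\|$ and $\|F_\beta\|$ can be very large, so we rotate the half-line, as in the method of complex scaling. Let $\omega:=e^{i\phi}$, so that $\kappa\omega=i|\kappa|$, and let $\chi(r):=\psi(\omega r)$. By \eqref{BVP},
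\[
-\tfrac12\chi''+\big(\omega^3r+\tfrac12\alpha\beta|\kappa|^2\big)\chi=\omega^2e^{i\alpha|\kappa|r}u(\omega r),\qquad\chi'(0)=i\alpha|\kappa|\chi(0).
\]
By \eqref{decay} we may multiply by $\bar\chi$ and integrate. The left side becomes
\[
\tfrac12\|\chi'\|^2+\omega^3\int_0^\infty r|\chi|^2dr+\tfrac12i\alpha|\kappa|\,|\chi(0)|^2+\tfrac12\alpha\beta|\kappa|^2\|\chi\|^2 .
\]
All four terms have argument in $[0,3\pi/4]$. Multiplying by $e^{-3\pi i/8}$ and taking real parts, we get
\[
\tfrac12\cos(3\pi/8)\,\alpha\beta|\kappa|^2\|\chi\|\le\|u(\omega\,\cdot)\|\le C .
\]
By \eqref{pair}, \eqref{decay} and Cauchy's theorem, $\Phi(\kappa)=2\omega\int_0^\infty e^{i\beta|\kappa|r}u(\omega r)\chi(r)\,dr$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:br}(iii)]
By Theorem \ref{thm:br}(ii) and Lemma \ref{lem:Phi}(d), the characteristic function of $Y(\theta)$ is integrable. So $Y(\theta)$ has a density $\hat q$. By Lemma \ref{lem:Phi}(a) and (d), we can bend the contour in the Fourier inversion formula:
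\[
\hat q(y)=\frac1{2\pi i}\int_{\gamma_\pm}\Phi(\kappa)e^{-\kappa y}d\kappa,\qquad\pm y>0 .
\]
Define $q$ by \eqref{q}. It is bounded by \eqref{MLbound}, and continuous for $y\neq0$. By \eqref{MLlap} and Fubini's theorem,
\[
\int_0^\infty e^{-st}\,t^{-1/3}q(t^{-1/3}y)\,dt=s^{-2/3}\hat q(s^{1/3}y).
\]
By scaling, the right side is the density of $\int_0^\infty e^{-st}\PP(Y(t)\in\cdot)dt$. Integrate against a continuous function with compact support, and use the uniqueness of Laplace transforms. This shows that $q$ is the density of $Y(1)$. The density of $H_\sigma(1)$ follows from Theorem \ref{thm:br}(i).

To prove \eqref{qasy}, replace the part of $\gamma_\pm$ on which $\re(\pm\kappa)^{3/2}<c^{3/2}$ by the bounded arc
\[
\{\re(\pm\kappa)^{3/2}=c^{3/2},\ |\arg(\pm\kappa)|\le\pi/4\}.
\]
This crosses the poles $\kappa_{\pm1},\dots,\kappa_{\pm n}$, whose contribution is the sum in \eqref{qasy}, by Lemma \ref{lem:Phi}(b). On the new contour $\Phi$ is integrable, and \eqref{MLbound} gives the error term.

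It remains to prove \eqref{qneg}. By Lemma \ref{lem:Phi}(a), $|\kappa_{-j}|$ is of order $j^{1/3}$. By \eqref{atzero} and Cauchy--Schwarz, $|r_{-j}|\le C/|\kappa_{-j}|$. So the series converges absolutely.

For each $N\ge1$, choose an interval $[a,b]\subset[-N-1,-N]$ of length at least $cN^{-3}$ which contains no zero of $\Delta$. On the circle with diameter $[a,b]$ we have $|\kappa-a||\kappa-b|=(b-a)|\im\kappa|$. By Lemma \ref{lem:Phi}(c) and the maximum principle,
\[
|(\kappa-a)(\kappa-b)\Phi(\kappa)|\le C(b-a)
\]
in the disc. Using this inside the disc and Lemma \ref{lem:Phi}(c) outside, we get $|\Phi|\le CN^3$ on the vertical line through $(a+b)/2$. Close $\gamma_-$ along this line. For fixed $y<0$, the vertical segment and the discarded parts of $\gamma_-$ contribute $O(N^4e^{-cN^{3/2}})$, by \eqref{MLbound}. Let $N\to\infty$.
\end{proof}

\subsection{Computation of the tails and of the covariance}\label{ss:cor}

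\begin{proof}[Proof of Corollary \ref{cor:tails}]
(i) We first show that, for $x>0$,
\begin{equation}\label{twosided}
c\,e^{-\delta_1'x}u(h)^2\le\hat\nu(x,h)\le e^{-\delta_1'x}u(h)\,u(h-\delta_1').
\end{equation}
For the upper bound, use $u\le u(\cdot-\delta_1')$ in the integral in \eqref{nuhat}; the larger function is an eigenfunction of the positive kernel $K^N$. For the lower bound, \eqref{nuhat} gives $\hat\nu(y,0)\ge ce^{-\delta_1'x}$ for $0\le y\le x$. Apply the strong Markov property at the first zero of the left half of $\Lambda_{x,h}$.

Let $\tau_r:=\max\{(rx/X(1))^{3/2},(rh/H(1))^3\}$, with $\tau_r:=\infty$ if $X(1)\le0$. The event of interest is $\{\tau_r<1\}$. By scaling, \eqref{twosided} and \eqref{uasy}, for every $s>0$,
\begin{gather*}
\EE\,e^{-r^3s\tau_r}=\PP\big(X(\theta)>r^3s^{2/3}x,\ H(\theta)>r^2s^{1/3}h\big)=e^{-r^3(G(s)+o(1))},\\
G(s):=\delta_1'xs^{2/3}+\tfrac{4\sqrt2}3h^{3/2}s^{1/2}.
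\end{gather*}
Markov's inequality gives the upper bound $-\max_s(G(s)-s)$, which is the claimed value with $s=p^3$. For the lower bound we use the usual exponential tilting. Take $t<1$, and $s$ with $G'(s)=t$. Under the law tilted by $e^{-r^3s\tau_r}$, we have $\tau_r\to t$ in probability, because $G$ is differentiable. Hence $\liminf r^{-3}\log\PP(\tau_r<1)\ge st-G(s)$. Let $t\uparrow1$.

(ii) Integrate \eqref{qasy} with $n=1$, and use \eqref{MLtail}.

(iii) For $\sigma=1$, the substitution $\kappa=2^{4/3}z$ turns $\Delta(\kappa)=0$ into $\Ai'(-z^2)=z\Ai(-z^2)$. So $b_\pm=2|z_\pm|$, and the first limit follows from (ii). Put $H^*:=\sup_{t\le1}\pm H_1(t)$, and cut $[0,1]$ into $n$ equal parts. Stationarity of increments and scaling give
\[
\PP(H^*>h)\le n\,\PP\big(\pm H_1(1)>(1-\varepsilon)h\big)+n\,\PP\big(H^*>\varepsilon n^{1/3}h\big).
\]
By \cite[Proposition 5.1]{D}, the last term is negligible if $n$ is large enough in terms of $\varepsilon$. Let $h\to\infty$ and then $\varepsilon\to0$.
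\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cov}]
By stationarity of increments and scaling, it suffices to compute $\EE H_1(1)^2$. Since $\Phi$ is analytic at $0$,
\[
\EE H_1(1)^2=2^{2/3}\,\Phi''(0)/\Gamma(5/3).
\]
Put $\epsilon:=\kappa/2$, $a:=|u'(0)|$ and $\mathcal A:=-\frac12\partial_g^2+g$. Expand $\psi=\psi_0+\epsilon\psi_1+\epsilon^2\psi_2+\cdots$ in \eqref{BVP}. This gives
\[
\mathcal A\psi_0=u,\qquad\mathcal A\psi_1=gu,\qquad\mathcal A\psi_2=\tfrac12(g^2u+\psi_0),
\]
with $\psi_0'(0)=0$, $\psi_1'(0)=\psi_0(0)$ and $\psi_2'(0)=\psi_1(0)$. The decaying solutions of the first two problems are $\psi_0=-u'$ and $\psi_1=-(gu'+2u)/3$.

Integrating $(uu')'=u'^2+2gu^2$ and $(gu'^2-2g^2u^2)'=u'^2-4gu^2$, we get $\int gu^2=a/6$ and $\int u'^2=2a/3$. Hence $\langle g^2u,\psi_0\rangle=a/6$ and $\langle gu,\psi_1\rangle=-a/18$. By Green's formula,
\[
\langle u,\psi_2\rangle=\langle\psi_0,\mathcal A\psi_2\rangle-\tfrac12\psi_0(0)\psi_1(0)=3a/4 .
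\]
So the coefficient of $\epsilon^2$ in $\langle F_\beta,\psi\rangle$ is $\frac34a-\frac1{18}a+\frac1{12}a=\frac79a$. By \eqref{pair}, $\Phi''(0)=7a/9$. Inserting the value of $a$ gives $\EE H_1(1)^2=7/(3^{2/3}\Gamma(1/3))$.
\end{proof}

\section{Appendix}\label{s:app}

\subsection{Airy functions}

See \cite[Section 10.4]{AS}. We have
\[
u(z)=3^{2/3}\Gamma(2/3)\Ai(2^{1/3}z),\qquad u'(0)=-6^{1/3}\Gamma(2/3)/\Gamma(1/3)\in(-1,0).
\]
The zeros satisfy $0<\delta_1'<\delta_1<\delta_2'<\cdots$, and both $\delta_k$ and $\delta_k'$ are asymptotic to $\frac12(3\pi k)^{2/3}$. With $\zeta(z)=\frac{2\sqrt2}3z^{3/2}$,
\begin{equation}\label{uasy}
u(h)=(C+o(1))\,h^{-1/4}e^{-\zeta(h)},\qquad h\to+\infty .
\end{equation}
Let $\mu$ stay in a compact subset of $\C$, and let $v$ solve $v''=2(z+\mu)v$ with bounded initial data. The asymptotics of $\Ai$ and $\mathrm{Bi}$ give, for $|\arg z|\le\pi/4$,
\begin{equation}\label{growth}
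|u(z+\mu)|+|u'(z+\mu)|\le Ce^{-\re\zeta(z)+C|z|},\qquad|v(z)|+|v'(z)|\le Ce^{\re\zeta(z)+C|z|}.
\end{equation}
For real $\mu$ and $\mu'$, the differential equation gives
\begin{equation}\label{norm}
\begin{gathered}
\|u(\cdot+\mu)\|^2=\tfrac12u'(\mu)^2-\mu\,u(\mu)^2,\\
2(\mu-\mu')\langle u(\cdot+\mu),u(\cdot+\mu')\rangle=u(\mu)u'(\mu')-u'(\mu)u(\mu').
\end{gathered}
\end{equation}
In particular $\|n_k\|^2=\delta_k'$, $\|d_k\|^2=\frac12$, and
\begin{equation}\label{overlaps}
\langle n_k,u\rangle=\frac{|u'(0)|}{2\delta_k'},\qquad\langle d_k,u\rangle=\frac1{2\delta_k},\qquad\langle d_j,n_k\rangle=\frac1{2(\delta_j-\delta_k')}.
\end{equation}

\subsection{Feynman--Kac formulas}\label{ss:FK}

The use of Airy expansions for Brownian areas goes back to Kac; see the survey \cite{J}. The operator $-\frac12\partial_g^2+g$ on $\R_+$ has discrete spectrum. Its Neumann eigenpairs are $(\delta_k',n_k)$ and its Dirichlet eigenpairs are $(\delta_k,d_k)$. Let $B$ be a Brownian motion started at $g>0$, and let $\tau$ be its first zero. Then $\EE_g\,e^{-\int_0^\tau B}=u(g)$, and
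\begin{align*}
\EE_g\big(e^{-\int_0^y|B|};\ |B(y)|\in dg'\big)&=K^N(y;g,g')\,dg',\\
\EE_g\big(e^{-\int_0^yB};\ \tau>y,\ B(y)\in dg'\big)&=K^D(y;g,g')\,dg',\\
\EE_g\big(e^{-\int_0^\tau B};\ \tau\in dy\big)&=Q(y;g)\,dy .
\end{align*}
The third formula follows from the second: integrate against $u(g')$, use \eqref{overlaps}, and differentiate in $y$. If the area is multiplied by $s=p^3>0$, the kernels become $pK(p^2y;pg,pg')$ and $p^2Q(p^2y;pg)$.

Let $R=B+\ell$ be reflected Brownian motion. Let $\mu\ge0$ and $\eta\in i\R$. Suppose that $\psi\in C^2(\R_+)$ and $\psi'$ are bounded, that $\psi'(0)=\eta\psi(0)$, and that $-\frac12\psi''+(g+\mu)\psi=F$ with $F$ bounded. Since $\EE_ge^{-\int_0^xR}$ decays exponentially in $x$, It\^o's formula gives
\begin{equation}\label{Robin}
\psi(g)=\EE_g\int_0^\infty e^{-\mu x-\int_0^xR-\eta\ell(x)}F(R(x))\,dx .
\end{equation}

\subsection{Mittag-Leffler densities}\label{ss:ML}

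See \cite{MMP}, where these are called $M$-Wright functions. They are entire, and
\begin{equation}\label{ML}
f_{2/3}(z)=\frac3{2\pi i}\int_\gamma p\,e^{p^3-zp^2}dp,\qquad f_{1/3}(z)=\frac3{2\pi i}\int_\gamma e^{p^3-zp}dp=3^{2/3}\Ai(3^{-1/3}z).
\end{equation}
The shift $p\mapsto p+z/3$ gives
\[
\frac3{2\pi i}\int_\gamma e^{p^3-zp^2-bp}dp=3^{2/3}e^{-2z^3/27-bz/3}\Ai\big(3^{-1/3}(b+z^2/3)\big).
\]
Differentiating in $b$, we obtain
\begin{equation}\label{Aj}
A_j(z)=\frac3{2\pi i}\int_\gamma p^{j+2}e^{p^3-zp^2}dp .
\end{equation}
For $|\arg z|\le\pi/4$ and $s>0$,
\begin{gather}
|f_{1/3}(z)|\le C\exp\big(-\tfrac2{3\sqrt3}\re z^{3/2}\big),\label{MLbound}\\
\int_0^\infty e^{-st}\,t^{-1/3}f_{1/3}(t^{-1/3}z)\,dt=s^{-2/3}e^{-s^{1/3}z}.\label{MLlap}
\end{gather}
The second identity is classical for $z>0$, and it extends to the sector by analyticity. Finally, as $z\to+\infty$,
\begin{equation}\label{MLtail}
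\int_z^\infty f_{1/3}=(1+o(1))\,\frac{3^{5/4}}{2\sqrt\pi}\,z^{-3/4}\exp\big(-\tfrac2{3\sqrt3}z^{3/2}\big).
\end{equation}

\begin{thebibliography}{99}
\bibitem{AS} M. Abramowitz, I. A. Stegun, \emph{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.
\bibitem{BBV} J. Br\'emont, O. B\'enichou, R. Voituriez, Exact propagators of one-dimensional self-interacting random walks, \emph{Phys. Rev. Lett.} 133 (2024), 157101.
\bibitem{D} L. Dumaz, Large deviations and path properties of the true self-repelling motion, \emph{Bull. Soc. Math. France} 146 (2018); arXiv:1105.2948.
\bibitem{D2} L. Dumaz, A clever (self-repelling) burglar, \emph{Electron. J. Probab.} 17 (2012), no. 61.
\bibitem{DT} L. Dumaz, B. T\'oth, Marginal densities of the ``true'' self-repelling motion, \emph{Stochastic Process. Appl.} 123 (2013), 1454--1471.
\bibitem{J} S. Janson, Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas, \emph{Probab. Surv.} 4 (2007), 80--145.
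\bibitem{KMMP} E. Kosygina, L. Mar\^ech\'e, T. Mountford, J. Peterson, Functional limit theorems for self-interacting random walks, arXiv:2610.28935.
\bibitem{KP} E. Kosygina, J. Peterson, Convergence of rescaled ``true'' self-avoiding walks to the T\'oth--Werner ``true'' self-repelling motion, arXiv:2502.10960.
\bibitem{MMP} F. Mainardi, A. Mura, G. Pagnini, The $M$-Wright function in time-fractional diffusion processes: a tutorial survey, \emph{Int. J. Differ. Equ.} (2010), 104505.
\bibitem{M} L. Mar\^ech\'e, True self-repelling motion above a general barrier, arXiv:2602.21775.
\bibitem{T} B. T\'oth, The ``true'' self-avoiding walk with bond repulsion on $\mathbb Z$: limit theorems, \emph{Ann. Probab.} 23 (1995), 1523--1556.
\bibitem{TW} B. T\'oth, W. Werner, The true self-repelling motion, \emph{Probab. Theory Related Fields} 111 (1998), 375--452.
\end{thebibliography}

\end{document}
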